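\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof that Monotone Low-Depth Decision Trees Need Not Be Approximate Juntas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\pr}{\textrm{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\textrm{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{observation}{Observation}

\begin{document}
\maketitle

\section{Introduction}

O'Donnell and Servedio \cite{OS} proved that monotone functions with decision trees of depth $d$ are learnable to constant accuracy, from uniform examples, in time $\poly(n,2^d)$. How rich is this class of functions? Verbin, and independently Servedio and Tan, proposed that each of its members is close to a $k$-junta (a function of at most $k$ of the variables) with $k$ small; see \cite{Simons}.

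\begin{conjecture}\label{conj}
Fix $\epsilon>0$. A monotone Boolean function with a decision tree of depth $d$ can be turned into a $\poly_\epsilon(d)$-junta by changing at most an $\epsilon$-fraction of its values.
\end{conjecture}

Kane \cite{Kane} refuted Conjecture \ref{conj} by a random construction. This note gives a short proof of his theorem using an explicit function.

\begin{theorem}[Kane]\label{main}
There are an absolute constant $\epsilon>0$ and a bound $k=\exp(\Omega(\sqrt d))$ with the following property. For each $d\geq 1$, some monotone $f:\{0,1\}^n\to\{0,1\}$ has a decision tree of depth at most $d$ and differs from every $k$-junta on at least an $\epsilon$-fraction of inputs.
\end{theorem}

We obtain $\epsilon=1/256$ and $k=2^{\floor{\sqrt d/128}}-1$. As Kane points out, the order of the exponent cannot be improved. The functions in question have total influence $O(\sqrt d)$ by \cite{OS}, so Friedgut's junta theorem \cite{Friedgut} gives a matching upper bound, which we record only for context.

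\begin{observation}[\cite{Kane}]
For each $\epsilon>0$, a monotone function with a decision tree of depth $d$ is $\epsilon$-close to a junta on $\exp(O(\sqrt d/\epsilon))$ variables.
\end{observation}

Kane's example is built from Talagrand's random DNF \cite{Talagrand} and the monotone addressing function. When exactly one term of the DNF is satisfied, the output is an extra variable attached to that term. The main task is to show that this happens with constant probability, which Kane does by a second moment calculation that controls the overlaps of random terms. Chen, De, Li, Nadimpalli and Servedio \cite{CDLNS}, following O'Donnell and Wimmer \cite{OW}, prove this step by fixing an input near the middle layer and estimating the chances that it satisfies no term or several. These are the simplest arguments we know of. With either one, it remains to average over the formula and then to analyze the extra variables.

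Our proof needs no random formula, no uniquely satisfied term and no addressing. The function asks whether critical percolation on about $\sqrt d$ binary trees reaches more than $d$ vertices. Evaluating it amounts to running a simple random walk for at most $d$ steps, and the function is strongly correlated with the endpoint of that walk. A small junta is not, because it sees only a small share of the steps. Apart from Cauchy--Schwarz, the one standard estimate we use is the bound on the central binomial coefficient.

The ingredients have precedents. Benjamini, Schramm and Wilson \cite{BSW} used critical percolation, on a butterfly graph, to build monotone functions whose variables are each unlikely to be read. Exploring a cluster so as to obtain a random walk is classical; see for example \cite{NP}. Correlating a function with the sum of the bits that its decision tree reads is the device behind the influence bound of \cite{OS}. Finally, Kane's proof also exploits the fact that rarely read variables are of little use to a junta. What we add is the choice of function and the argument of Lemma \ref{junta}.

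\section{The Construction}

Let $w$ be a positive integer and let $d=4w^2$. Take $w$ disjoint complete binary trees with levels $0,1,\ldots,d$, the roots being at level $0$, and give each vertex $v$ a variable $x_v\in\{0,1\}$. Call $v$ \emph{live} if $x_u=1$ for every proper ancestor $u$ of $v$. In particular, the roots are always live. Define
$$
f(x)=\begin{cases}1&\textrm{if more than $d$ vertices are live,}\\ 0&\textrm{otherwise.}\end{cases}
$$
Raising a variable can only create live vertices, so $f$ is monotone.

To evaluate $f$, order the vertices level by level and read the variables of the first $d$ live vertices (or of all live vertices, if there are fewer). Say that an unread vertex is \emph{waiting} if it is a root or if its parent has been read and has value $1$. Every waiting vertex is live, and the first unread live vertex, if there is one, is waiting. So the values already read tell us which vertex to read next, and $f=1$ exactly when some vertex is waiting at the end. This is a decision tree for $f$ of depth at most $d$.

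Put
$$
z_v=\begin{cases}2x_v-1&\textrm{if $v$ is read,}\\ 0&\textrm{otherwise,}\end{cases}
\qquad\qquad Z=\sum_v z_v .
$$
At the start $w$ vertices are waiting. Reading $v$ removes $v$ from their number and, if $x_v=1$, adds its two children. (A leaf is never read, since a live leaf comes after its $d$ live ancestors.) Thus $w+Z$ vertices are waiting at the end, and so
\begin{equation}\label{walk}
Z=-w\ \textrm{ if } f=0,\qquad\qquad Z>-w\ \textrm{ if } f=1.
\end{equation}

\section{Approximation Bounds}

From now on $x$ is uniformly random. We deduce Theorem \ref{main} from the following statement.

\begin{proposition}\label{prop}
Let $h=\floor{w/64}$. If the Boolean function $g$ depends on fewer than $2^h$ variables, then $\pr(f\neq g)\geq 1/256$.
\end{proposition}

First we check that $f$ is often zero.

\begin{lemma}\label{zero}
$\pr(f=0)\geq 1/4$.
\end{lemma}
\begin{proof}
Let $S$ be a sum of $d$ independent uniform signs. If $f=1$, then the decision tree sees $d$ signs $2x_v-1$, and by \eqref{walk} their sum exceeds $-w$. It sees any given sequence of $d$ signs with probability at most $2^{-d}$, so $\pr(f=0)\geq\pr(S\leq -w)$. Being even, $S$ takes at most $w$ values in $(-w,w)$, each with probability at most $\binom{d}{d/2}2^{-d}\leq 1/\sqrt d=1/(2w)$. Hence $\pr(|S|\geq w)\geq 1/2$, and $\pr(S\leq -w)\geq 1/4$ by symmetry.
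\end{proof}

Next we compare the correlations of $f$ and $g$ with $Z$.

\begin{lemma}\label{junta}
For $g$ and $h$ as in Proposition \ref{prop},
$$
w\,\pr(f=0)\leq\sqrt{d\,\pr(f\neq g)}+\sqrt{wh}.
$$
\end{lemma}
\begin{proof}
Let $J$ be the set of vertices on whose variables $g$ depends, and let $Z_J=\sum_{v\in J}z_v$. Whether $v$ is read depends only on the variables of earlier vertices, so flipping $x_v$ negates $z_v$. Therefore $\E[\phi z_v]=0$ for every function $\phi$ that does not depend on $x_v$. Taking $\phi=1$ gives $\E[Z]=0$. Taking $\phi=g$ for $v\notin J$ gives $\E[gZ]=\E[gZ_J]$. Taking $\phi=z_u$ for $u$ earlier than $v$ shows that the $z_v$ are orthogonal, so
$$
\E[Z^2]=\sum_v\pr(v\textrm{ is read})\leq d,
\qquad
\E[Z_J^2]\leq\sum_{v\in J}\pr(v\textrm{ is live})\leq wh .
$$
For the last inequality, note that a vertex at level $j$ is live with probability $2^{-j}$, so a whole level contributes exactly $w$. The sum can only grow if $J$ is replaced by levels $0,\ldots,h-1$, which hold the $w(2^h-1)\geq|J|$ vertices most likely to be live.

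Now \eqref{walk} and Cauchy--Schwarz give
\begin{align*}
w\,\pr(f=0)=\E[(f-1)Z]=\E[fZ]&=\E[(f-g)Z]+\E[gZ_J]\\
&\leq\sqrt{d\,\pr(f\neq g)}+\sqrt{wh}.\qedhere
\end{align*}
\end{proof}

Since $d=4w^2$ and $h\leq w/64$, the two lemmas yield $w/4\leq 2w\sqrt{\pr(f\neq g)}+w/8$, which proves Proposition \ref{prop}.

To obtain Theorem \ref{main} for an arbitrary $d\geq4$, use the construction with $w=\floor{\sqrt d/2}$. The depth is at most $4w^2\leq d$, and $2^h-1=2^{\floor{\sqrt d/128}}-1=k$. For $d<4$ we have $k=0$, and a single variable serves as $f$.

\end{document}
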